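\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\la}{\lambda}
\newcommand{\nt}{\noindent}

\begin{document}

\title[Generators of Branching Algebras]{Degrees of Generators of Branching Algebras for Classical Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The branching algebra of a symmetric pair $(G,H)$ consists of the highest weight vectors for $H$ in all irreducible representations of $G$. We show that, in each of the ten families of classical symmetric pairs, the degree needed to generate this algebra grows exponentially with the rank, and no faster. (In the direct sum families, both summands are to grow proportionally.) The same holds for the algebra of highest weight vectors of the Kostant--Rallis action. For five of the ten Kostant--Rallis actions we find the exact rate of growth. For example, up to a factor polynomial in $n$, the highest degree of a basic covariant of a single $n\times n$ matrix is $4^{n/5}$. All of these results come from one theorem, which identifies the degree of generation, up to a polynomial factor, with the largest height of what we call a \emph{rigid weight}. No stable range condition is imposed.
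\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex reductive group and $H$ a reductive subgroup. The highest weight vectors for $H$ in the irreducible representations of $G$ can be multiplied, and they form a finitely generated algebra, the \emph{branching algebra}. Thus finitely many of them determine how every representation of $H$ sits inside every representation of $G$. This paper asks how far out one must go to find them. We treat the ten families of classical symmetric pairs, listed in Table I. We also treat the closely related algebras of highest weight vectors for the Kostant--Rallis action \cite{KR} of $H$ on the polynomials on $\fg/\fh$.

Howe, Tan and Willenbring \cite{HTW1} proposed the systematic study of these branching algebras, and related all of them, in the stable range, to the tensor product algebra of $GL_n$. Explicit linear bases and toric degenerations followed \cite{HTW2,HJLTW}; see \cite{Fei} for recent work. Highest weight vectors for the conjugation action of $GL_n$ on one matrix, the basic Kostant--Rallis action, are studied in \cite{Ta}. Algebra generators have been found mostly in low rank, or under strong restrictions on the weights.

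About their degrees, the following was known. The general bound of Derksen \cite{De} is exponential in $\dim H$, hence in the square of the rank. For the tensor product algebra of $GL_n$, the results of Derksen and Makam on quivers \cite{DM1} lead to a bound $n^{O(n)}$. The largest lower bound we have found in the literature is quadratic in $n$. It comes from extremal rays of the Littlewood--Richardson cone \cite{GKOY}.

We prove that the true growth is simply exponential (Theorems \ref{mainB} and \ref{mainK}). Writing $\beta$ for the degree needed to generate, two special cases are
\[
\begin{aligned}
\tfrac18\,2^{n/3}&\le\beta\le 16\,n^5\,2^{n}&&\text{for the tensor product algebra of $SL_n$,}\\
\tfrac18\,4^{n/5}&\le\beta\le 20\,n^7\,4^{n/5}&&\text{for the covariants of one traceless $n\times n$ matrix.}
\end{aligned}
\]
By contrast, the \emph{invariants} of one matrix are generated in degree $n$. The lower bounds apply to every generating set, hence to every SAGBI basis, and exponential degrees occur already in the stable range (Corollary \ref{stable}). We determine the base of the exponential for five families of Kostant--Rallis actions. We do not determine it for the other five, or for the branching algebras.

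Several ideas in the proof come from earlier work. Bounding weights through extremal rays of cones of semistable weights is due to Derksen and Makam \cite{DM1}. They also obtained exponential lower bounds for certain quivers \cite{DM1}, and for cubic forms and tensors by using a torus which fixes a point with closed orbit \cite{DM2}. The determinants of \S4 are of the kind used in \cite{DW}, and the dimension count there follows the method of Le Potier, used for quivers in \cite{BDFHMT}. The passage from the null cone to generators goes back to Hilbert, Popov and Derksen \cite{De}. To get an exact rate, each of these steps must lose only a factor polynomial in the rank, and one needs a sharp determinant inequality (Lemma \ref{minor}).

\subsection{Overview}
The results are stated in \S2, and \S3 collects notation and known facts. The proof then has three parts.
\begin{enumerate}
\item[(a)] {\bf Reduction to rigid weights.} In \S4 we construct highest weight vectors which do not vanish at a given point. In \S5 we use them to show that rigid weights control the degrees of generators.
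\item[(b)] {\bf Upper bounds.} In \S6 we show that a rigid weight solves a linear system whose total size is proportional to the rank.
\item[(c)] {\bf Lower bounds.} These are given in \S7 for branching algebras, and in \S8 for Kostant--Rallis actions.
\end{enumerate}

\section{Branching Algebras and Kostant--Rallis Algebras}

We work over $\C$, with connected groups. We use $SL_n$ for $G$ in place of $GL_n$, so that our algebras are positively graded. Passing back to $GL_n$ only adjoins invertible variables to the branching algebra.

Let $V$ be the standard module of $G$ (of one factor of $G$, in the diagonal case), and put $N=\dim V$. We assume $N\ge3$. In eight of the ten families, $H$ preserves a symmetric or symplectic form on $V$. In five of them, $H$ commutes with an involution $J$ of $V$, whose eigenspaces $V^\pm$ are orthogonal (direct sums) or isotropic (polarizations). In the other five we put $J=1$. In all cases, $H$ is the identity component of the group of elements of $SL(V)$ which commute with $J$ and preserve the form, if there is one. Table I also defines two size parameters $r$ and $s$.

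\medskip
\begin{center}{\bf Table I: The Ten Families}\end{center}
\[
\begin{array}{|c|c|c|c|c|}\hline
&G&H&r&s\\ \hline\hline
&SL_n\times SL_n&SL_n&n&r\\
&SO_n\times SO_n&SO_n&\lfloor n/2\rfloor&r\\
J=1&Sp_{2n}\times Sp_{2n}&Sp_{2n}&n&r\\
&SL_n&SO_n&\lfloor n/2\rfloor&r\\
&SL_{2n}&Sp_{2n}&n&r\\ \hline
&SL_{p+q}&S(GL_p\times GL_q)&p+q&2\min(p,q)\\
&SO_{p+q}&SO_p\times SO_q&\lfloor p/2\rfloor+\lfloor q/2\rfloor&2\lfloor\min(p,q)/2\rfloor\\
J\ne1&Sp_{2p+2q}&Sp_{2p}\times Sp_{2q}&p+q&2\min(p,q)\\
&SO_{2n}&GL_n&n&r\\
&Sp_{2n}&GL_n&n&r\\ \hline
\end{array}
\]
\medskip

We realize $\fp=\fg/\fh$ inside $\mathrm{End}(V)$. For diagonal pairs it is $\fh$. For the other two families with $J=1$, it consists of the traceless self-adjoint operators. For $J\neq1$, it consists of the elements of $\fg$ which anticommute with $J$.

Let $U_G\subset B_G$ and $U_H\subset B_H$ be maximal unipotent and Borel subgroups. The \emph{branching algebra} and the \emph{Kostant--Rallis algebra} of the pair are
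\[
\cB=\cR(G/U_G)^{U_H},\qquad \cK=\cP(\fp)^{U_H},
\]
where $\cR$ and $\cP$ denote regular and polynomial functions. We grade $\cK$ by polynomial degree. In $\cB$, the part coming from the representation of $G$ with highest weight $\la$ has degree $\la_1-\la_N$ for $SL_N$, and degree $\la_1$ for orthogonal and symplectic groups. For diagonal pairs we add the degrees of the two factors.

For a graded algebra $R$, let $\beta(R)$ be the least $d$ such that $R$ is generated by its elements of degree at most $d$.

\begin{thm}\label{mainB}
For every pair in Table I,
\[
\tfrac18\,2^{s/4}\le\beta(\cB)\le16\,N^5\,2^{r}.
\]
If $J=1$, the lower bound can be replaced by $\frac18\,2^{r/3}$.
\end{thm}

\begin{thm}\label{mainK}
\begin{enumerate}
\item[(a)] For the five families with $J=1$,
\[
\tfrac18\,4^{r/5}\le\beta(\cK)\le20\,N^7\,4^{r/5}.
\]
In particular, $\beta(\cK)^{1/r}\to4^{1/5}$ as $r\to\infty$.
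\item[(b)] For the other five families, $\frac1{16}\,2^{s/5}\le\beta(\cK)\le20\,N^7\,4^{r/5}$.
\end{enumerate}
\end{thm}

\section{Preliminaries and Notations}

From now on $R$ is either $\cB$ or $\cK$, and correspondingly
\[
Z=G/B_G\times H/B_H\qquad\text{or}\qquad Z=\fp\times H/B_H .
\]
A point of $Z$ consists of one, two or three flags in $V$, together with an operator $X\in\fp$. When $R=\cB$ we put $X=0$. We call a flag \emph{ordinary} if its group is $SL(V)$ or $S(GL_p\times GL_q)$, and \emph{isotropic} otherwise.

\subsection{Weights and Labels}
A \emph{weight} $\chi$ is a choice of an integral weight for each of the flag varieties in $Z$. It defines an $H$-equivariant line bundle $L_\chi$ on $Z$. By the Borel--Weil theorem,
\[
R=\bigoplus_{\chi\ \mathrm{dominant}}R_\chi,\qquad R_\chi=H^0(Z,L_\chi)^H .
\]
An element is \emph{homogeneous} if it lies in one $R_\chi$ and has a single degree. The algebra $R$ is generated by homogeneous elements of degree at most $\beta(R)$.

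Fix a point of $Z$. For each flag, choose a maximal torus of its stabilizer, and a basis $e_1,\dots,e_N$ of eigenvectors. For the flag of $H$ we take these to be eigenvectors of $J$. For an isotropic flag, the basis consists of hyperbolic pairs and at most two vectors of weight zero. A weight $\chi$ then attaches an integer \emph{label} $a_i$ to each $e_i$.
\begin{itemize}
\item For an ordinary flag, the labels are the usual coordinates of the weight. They are defined up to an additive constant.
\item For an isotropic flag, the usual coordinates go on one member of each hyperbolic pair, their negatives on the other, and $0$ on the remaining vectors.
\end{itemize}
If $\sigma\in\fh$ is diagonal in all of these bases, with entries $\sigma_i$, then $\sigma$ acts on the fiber of $L_\chi$ by $-\langle\chi,\sigma\rangle$, where
\begin{equation}\label{pair}
\langle\chi,\sigma\rangle=\sum_{\text{ordinary flags}}\ \sum_i a_i\sigma_i\ +\ \frac12\sum_{\text{isotropic flags}}\ \sum_i a_i\sigma_i .
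\end{equation}

We normalize the additive constants as follows. For an ordinary flag of $G$, the last label is $0$. The flag of $H$ is ordinary only when there is no form, and then we require the sum of all labels of all flags to be $0$. Let $\Lambda$ be the lattice of weights whose normalized labels are integers. If $R_\chi\neq0$, then the scalar matrices in $H$ act trivially on $L_\chi$, so $\chi\in\Lambda$. The \emph{height} $h(\chi)$ is the largest absolute value of a normalized label.

Let $f\in R_\chi$ be homogeneous and nonzero. Then
\begin{equation}\label{hd}
h(\chi)\le2\deg f,\qquad\text{and}\qquad \deg f\le 2h(\chi)\ \text{ if }R=\cB .
\end{equation}
Indeed, for $\cB$ the weight for $H$ is, up to sign, the restriction of a weight of the representation of $G$. For $\cK$ it is a sum of $\deg f$ weights of $\fp$, and these have coordinates of size at most $2$.

For dominant $\chi$, let $F_\chi$ be the smallest face of the dominant cone containing $\chi$. Its linear span consists of the weights orthogonal to all roots orthogonal to $\chi$. So it is defined by equations $a_i=\pm a_j$ and $a_i=0$ among the labels of each flag. Each flag determines a filtration
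\begin{equation}\label{filt}
V_{\ge t}=\mathrm{span}\{e_i: a_i\ge t\}.
\end{equation}
Let $Z_\chi$ be the quotient of $Z$ which remembers only $X$ and these filtrations. Every weight in the span of $F_\chi$ defines a line bundle on $Z_\chi$, with the same global sections as on $Z$, and $L_\chi$ is ample on $Z_\chi$.

\subsection{Known Facts}
A point $z$ of $Z$ or $Z_\chi$ is \emph{$\chi$-semistable} if $f(z)\ne0$ for some $f\in R_{k\chi}$ with $k>0$. In that case, any torus of $H$ fixing $z$ acts trivially on the fiber of $L_\chi$ at $z$. We use the following results.
\begin{enumerate}
\item[(F1)] The invariants of a maximal unipotent subgroup of a reductive group, on a smooth affine variety, form a finitely generated algebra with rational singularities \cite{Po,Gr}. This applies to $\cK$, and to $\cB=\cR(G)^{U_H\times U_G}$.
\item[(F2)] For each homomorphism $\varphi:R\to\C$ there are a point $z\in Z$ and a face $F$ of the dominant cone with the following property: for $f\in R_\chi$, we have $\varphi(f)\neq0$ if and only if $\chi\in F$ and $f(z)\ne0$. To see this, extend $\varphi$ to $\bigoplus_\chi H^0(Z,L_\chi)$, which is possible since $H$ is reductive. Then use the fact that the affine closure of $G/U_G$ is swept out by the translates of the closure of a maximal torus, and likewise for $H$ \cite{Gr}.
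\item[(F3)] A point of $Z_\chi$ which is fixed by a torus $S\subset H$, and is $\chi$-semistable for the centralizer of $S$, is $\chi$-semistable for $H$. This is Luna's criterion for closed orbits \cite{Lu}, applied to the affine cone.
\item[(F4)] The homogeneous $H$-invariants of positive degree on $\fp$ vanish at nilpotent elements \cite{KR}.
\end{enumerate}

The next statement is standard commutative algebra. We need the bound to be linear in $\gamma$, so we give a proof in the Appendix.

\begin{prop}\label{koszul}
Let $R$ be a finitely generated positively graded domain with $R_0=\C$ and with rational singularities. Suppose that the elements of degrees $1,\dots,\gamma$ have no common zero in $\mathrm{Spec}\,R$ other than the vertex. Then $\beta(R)\le\gamma\dim R$.
\end{prop}

\section{Determinantal Highest Weight Vectors}

The definition of semistability gives no bound on the multiple $k$. We now show that $k$ can be taken polynomial in $N$, whatever the weight.

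\begin{thm}\label{eff}
Let $\chi\in\Lambda$ be nonzero, and let $z\in Z$ be $\chi$-semistable. Then there is a homogeneous $f\in R_{k\chi}$ with $0<k\le4N^3$ and $f(z)\ne0$, such that
\[
\deg f\le8N^3h(\chi)\ \text{ if }R=\cB,\qquad \deg f\le20N^5h(\chi)\ \text{ if }R=\cK .
\]
\end{thm}

We begin with linear algebra. Let $W$ be a vector space with operators $X$, $J$ and a finite list of subspaces $W_c$. Suppose that $\sum_c\dim W_c=a\dim W$ for an integer $a\ge0$. For a subspace $U\subset W$ put
\[
\theta(U)=\sum_c\dim(U\cap W_c)-a\dim U .
\]
Call $U$ \emph{stable} if $XU\subset U$ and $JU\subset U$. Given positive integers $b$ and $m$, consider the maps
\begin{equation}\label{Phi}
\Phi=A\otimes1+A'\otimes X+A''\otimes J\ :\ \bigoplus_cW_c^{\,m}\oplus W^{mb}\longrightarrow W^{m(a+b)},
\end{equation}
where $A,A',A''$ are scalar matrices. The source and target have the same dimension.

\begin{lem}\label{det}
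Suppose that $\theta(U)\le0$ for all stable $U$, that $b>a\dim W$, and that $m\ge(\dim W)^2$. Then $\Phi$ is invertible for generic $(A,A',A'')$.
\end{lem}

\nt{\bf Proof.} We use induction on $\dim W$. Suppose first that $\theta(U)=0$ for some stable $U$ other than $0$ and $W$. Then $U$ with the subspaces $U\cap W_c$, and $W/U$ with the images of the $W_c$, both satisfy the hypotheses with the same $a,b,m$. The map $\Phi$ is block triangular, and its diagonal blocks are the maps \eqref{Phi} for $U$ and $W/U$. So we are done by induction.

Now suppose there is no such $U$. For any subspace $U$, put $\widetilde U=U+XU+JU$ and
\[
\theta'(U)=\theta(U)-(a+b)(\dim\widetilde U-\dim U).
\]
Then $\theta'(W)=0$, and $\theta'(U)\le-1$ for $0\neq U\ne W$. For stable $U$ this is our assumption, and otherwise it follows from $\theta(U)\le a\dim W<b$.

Let $\mathbb A$ be the space of triples $(A,A',A'')$. Let $I$ be the variety of pairs consisting of a triple and a nonzero $x\in\ker\Phi$. Let $U\subset W$ be the span of the components of $x$. The vectors $x$ with a given span $U$ form a set of dimension at most
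\[
m\sum_c\dim(U\cap W_c)+mb\dim U .
\]
For fixed $x$, each of the $m(a+b)$ components of the equation $\Phi x=0$ imposes exactly $\dim\widetilde U$ linear conditions, on its own row of $(A,A',A'')$. Stratify the Grassmannians of $W$ by the dimensions that occur here. On each stratum, the corresponding part of $I$ has dimension at most
\[
\dim\mathbb A+\dim U\,(\dim W-\dim U)+m\,\theta'(U)\ \le\ \dim\mathbb A .
\]
The nonempty fibers of $I\to\mathbb A$ have positive dimension, so this map is not dominant. \hfill$\square$

\medskip
\nt{\bf Proof of Theorem \ref{eff}.} Put $h=h(\chi)$. List the subspaces $V_{\ge t}$ of \eqref{filt} for $-h<t\le h$, once for each isotropic flag and twice for each ordinary flag. They form $H$-stable subbundles of $Z\times V$. Since $H\subset SL(V)$, formula \eqref{pair} shows that the product of the duals of their determinants is $L_{2\chi}$. If there is a form, append to the list the orthogonal complement of each member. This replaces $L_{2\chi}$ by $L_{4\chi}$. In all cases the list has at most $12h$ members.

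Repeat the whole list $N$ times, and call the result $(V_c)$. Then
\[
L:=\bigotimes_c(\det V_c)^*=L_{e\chi},\qquad \sum_c\dim V_c=aN,
\]
where $e\in\{2N,4N\}$ and $a\le12hN$ is an integer.

We claim that at the point $z$ we have $\theta(U)\le0$ for all stable $U$. Suppose not. Since
\[
\theta(U+U')+\theta(U\cap U')\ge\theta(U)+\theta(U'),
\]
there is a smallest stable subspace $U$ on which $\theta$ attains its maximum over stable subspaces, and $\theta(U)>0$. We define a one-parameter subgroup $\sigma$ of $H$ as follows.

If there is no form, let $\sigma$ have weight $N-\dim U$ on $U$, and weight $-\dim U$ on a $J$-stable complement. If there is a form, then $U^\perp$ is stable. Also $\theta(U^\perp)=\theta(U)$, because the list is closed under orthogonal complements. Hence $U\subset U^\perp$. Let $\sigma$ have weight $1$ on $U$, weight $-1$ on a $J$-stable isotropic subspace dual to $U$, and weight $0$ on the orthogonal complement of the two.

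In both cases $X$ preserves the filtration defined by $\sigma$, so $\sigma(t)z$ has a limit as $t\to0$. The lowest weight of $\sigma$ occurring in the Pl\"ucker vector of $\bigotimes_c\det V_c$ is $N\theta(U)$ in the first case, and $2\theta(U)$ in the second. It is positive. So $\sigma(t)$ carries the fiber of $L^{-1}$ at $z$ into the zero section as $t\to0$, and every invariant section of a positive power of $L$ vanishes at $z$. This contradicts semistability, and proves the claim.

Apply Lemma \ref{det} to $V$, with $b=aN+1$ and $m=N^2$, and fix $A,A',A''$ so that $\Phi$ is invertible at $z$. As the point of $Z$ varies, $\det\Phi$ is an $H$-invariant section of $L^m$. That is, it lies in $R_{k\chi}$ with $k=me\le4N^3$. For $\cB$, its degree is at most $8N^3h$ by \eqref{hd}. For $\cK$, its degree in $X$ is at most $Nm(a+b)\le20N^5h$, and we take a homogeneous component which does not vanish at $z$. \hfill$\square$

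\section{Rigid Weights and Generators}

\begin{dfn}
A primitive dominant $\chi\in\Lambda$ is {\bf rigid} if there are a $\chi$-semistable point $z\in Z_\chi$ and a torus $S\subset H$ fixing $z$, with the following property: if $\chi'$ lies in the span of $F_\chi$ and $S$ acts trivially on the fiber of $L_{\chi'}$ at $z$, then $\chi'$ is proportional to $\chi$.
\end{dfn}

Let $h(R)$ be the maximum of $1$ and the heights of the rigid weights.

\begin{thm}\label{rigid}
\begin{enumerate}
\item[(a)] For each rigid weight $\chi$, every homogeneous generating set of $R$ contains an element whose weight is a positive multiple of $\chi$.
\item[(b)] We have
\[
\tfrac12h(\cB)\le\beta(\cB)\le16N^5h(\cB),\qquad \tfrac12h(\cK)\le\beta(\cK)\le20N^7h(\cK).
\]
\end{enumerate}
\end{thm}

We isolate the argument for (a), since it is used again in \S\S7--8.

\begin{lem}\label{force}
Let $z\in Z_\chi$ be $\chi$-semistable and fixed by a torus $S\subset H$. Fix a homogeneous generating set of $R$. Then $\chi$ is a nonnegative combination of weights $\chi'$ of generators such that $\chi'\in F_\chi$ and $S$ acts trivially on the fiber of $L_{\chi'}$ at $z$.
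\end{lem}

\nt{\bf Proof.} Some monomial in the generators has weight $k\chi$, with $k>0$, and does not vanish at $z$. Since $F_\chi$ is a face, it contains the weight of each factor. So each factor is an invariant section on $Z_\chi$ which is nonzero at the $S$-fixed point $z$. \hfill$\square$

\medskip
\nt{\bf Proof of Theorem \ref{rigid}.} Lemma \ref{force} gives (a), and with \eqref{hd} it gives the lower bounds in (b).

Now $\dim\cB\le2N^2$ and $\dim\cK\le N^2$. So by (F1) and Proposition \ref{koszul}, the upper bounds follow from this assertion: if $\varphi:R\to\C$ is a homomorphism other than the vertex, then $\varphi(f)\ne0$ for some homogeneous $f$ of positive degree at most $8N^3h(\cB)$, respectively $20N^5h(\cK)$.

Let $z$ and $F$ be as in (F2). If $X$ is not nilpotent, we can take $f=\mathrm{tr}\,X^j$ for some $j\le N$. So let $X$ be nilpotent. Let $\Omega$ be the cone spanned by the weights of the homogeneous $f$ with $\varphi(f)\neq0$. It is a rational polyhedral cone, as $R$ is finitely generated. By (F4), $\varphi$ kills all homogeneous elements of weight zero and positive degree. Hence $\Omega\ne0$, and $\Omega$ contains no line. Let $\chi\in\Lambda$ be the primitive vector on an extremal ray of $\Omega$. Then $\chi\in F$, and $z$ is $\chi$-semistable. By Theorem \ref{eff}, it remains only to show that $\chi$ is rigid.

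Let $\bar z\in Z_\chi$ be the image of $z$, and choose $g\in R_{k\chi}$, $k>0$, with $g(\bar z)\ne0$. The open set $\{g\ne0\}\subset Z_\chi$ is affine. Let $Hz'$ be the closed orbit of this set which lies in the closure of $H\bar z$, and let $S$ be a maximal torus of the stabilizer of $z'$.

Suppose that $\chi'$ lies in the span of $F_\chi$, and that $S$ acts trivially on the fiber of $L_{\chi'}$ at $z'$. Then the whole stabilizer acts trivially on the fiber of $L_{j\chi'}$ for some $j>0$. So $L_{j\chi'}$ has a nonzero invariant section on $Hz'$. Since $H$ is reductive, it extends to an invariant section on $\{g\neq0\}$. Multiplying by a high power of $g$, we get an element of $R_{l\chi+j\chi'}$ which is nonzero at $z'$, and therefore at $\bar z$. For large $l$ its weight lies in $F_\chi\subset F$. Thus $l\chi+j\chi'\in\Omega$, and in the same way $l\chi-j\chi'\in\Omega$. Since $\chi$ is extremal, $\chi'$ is proportional to $\chi$. \hfill$\square$

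\section{Heights of Rigid Weights}

Together with Theorem \ref{rigid}, the following gives the upper bounds in Theorems \ref{mainB} and \ref{mainK}.

\begin{thm}\label{heights}
We have $h(\cB)\le2^r$ and $h(\cK)\le4^{r/5}$.
\end{thm}

For $\cK$, Hadamard's inequality is not sharp enough, and we use the following substitute.

\begin{lem}\label{minor}
Let $Q$ be an $(m-1)\times m$ matrix of nonnegative integers with row sums $q_1,\dots,q_{m-1}$. Suppose that, for each $j\ge1$, any $j$ rows of $Q$ have nonzero entries in at least $j+1$ columns. Let $M$ be a real matrix with $|M_{ik}|\le Q_{ik}$. Then every maximal minor of $M$ has absolute value at most $\prod_i(q_i-1)$.
\end{lem}

\nt{\bf Proof.} If each row of $Q$ has at least three nonzero entries, then row $i$ of $M$ has length at most $\sqrt{(q_i-2)^2+2}\le q_i-1$, and Hadamard's inequality applies.

Otherwise, we may assume that the first row of $Q$ is supported exactly on the first two columns. Let the first row of $M$ be $(u,v,0,\dots,0)$, and put $w=\max(|u|,|v|)$. Then $w\le q_1-1$, and we may assume $w>0$. Form $M'$ by deleting the first row and replacing the first two columns $c_1,c_2$ by the single column $(vc_1-uc_2)/w$. Form $Q'$ by deleting the first row and adding the first two columns together.

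Then $Q'$ bounds $M'$, and has row sums $q_2,\dots,q_{m-1}$. It also satisfies the hypothesis. Indeed, if $j$ of the remaining rows of $Q$ meet both of the first two columns, then adjoining the first row shows that they meet at least $j+2$ columns. Finally, each maximal minor of $M$ is $\pm u$, $\pm v$ or $\pm w$ times a maximal minor of $M'$. The lemma follows by induction on $m$. \hfill$\square$

\medskip
\nt{\bf Proof of Theorem \ref{heights}.} Let $\chi$ be rigid, with $z$ and $S$ as in the definition. Decompose $V$ into weight spaces for $S$:
\begin{equation}\label{blocks}
V=\bigoplus_jU_j\quad\text{(no form)},\qquad V=V_0\oplus\bigoplus_j(U_j\oplus U_j^*)\quad\text{(with a form)}.
\end{equation}
In the second case, $V_0$ has weight zero, and $U_j$, $U_j^*$ have opposite weights. Put $d_j=\dim U_j$. Then $\sum_jd_j\le r$.

Let $\sigma_j$ act by $1$ on $U_j$, by $-1$ on $U_j^*$, and by $0$ on the other summands. The traceless combinations of the $\sigma_j$ form the Lie algebra of a torus $\widetilde S$, with $S\subset\widetilde S\subset H$. This torus preserves every $S$-stable subspace, and commutes with every operator that commutes with $S$. So it fixes $z$. By semistability,
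\begin{equation}\label{system}
\langle\chi,\sigma_j\rangle=0\qquad\text{for all }j,
\end{equation}
where \eqref{pair} is computed in bases of eigenvectors of $\widetilde S$. When there is no form, we have used here that the sum of all labels is zero; conversely, \eqref{system} implies this normalization.

On the span of $F_\chi$, each label equals $0$, or plus or minus one of a set of free integer variables. Different flags use different variables, and no minus signs occur for ordinary flags. By rigidity, the solutions of \eqref{system} in these variables form a line, and $\chi$ is a primitive integer point on it.

Each flag contributes to the $j$-th equation a signed sum of $d_j$ labels. The one exception is the ordinary flag for $(SL_n,SO_n)$ or $(SL_{2n},Sp_{2n})$. It contributes a sum of $d_j$ labels minus a sum of $d_j$ labels, a vector of length at most $\sqrt2\,d_j$, and in that case there is only one other flag. So for $\cB$, the $j$-th row of the system has length at most $\sqrt3\,d_j\le2^{d_j}$. Cramer's rule and Hadamard's inequality give $h(\chi)\le2^r$.

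For $\cK$ there is one flag, so the absolute values of the entries in row $j$ add up to at most $d_j$. Discard the variables which vanish at $\chi$. If $m$ variables remain, choose $m-1$ independent rows. They annihilate a vector with no zero entry, so any $j$ of them involve at least $j+1$ variables. Apply Lemma \ref{minor}, with $Q$ the matrix of absolute values. Since $d-1\le4^{d/5}$ for every positive integer $d$, Cramer's rule gives $h(\chi)\le4^{r/5}$. \hfill$\square$

\medskip
\nt{\bf Remark.} The inequality $d-1\le4^{d/5}$ is an equality exactly for $d=5$. This tells us which blocks to use in \S8.

\section{Lower Bounds for Branching Algebras}

We now reverse the construction. Choose a $J$-stable decomposition as in \eqref{blocks}, allowing also a leftover summand $V_0$ when there is no form. On each \emph{block} $U_j$ we specify, for each flag, a basis with integer labels. For isotropic flags, $U_j^*$ gets the dual basis with the opposite labels. All labels on $V_0$ are zero. These data define a dominant weight $\chi$ and a point $z\in Z_\chi$. The point is fixed by the torus $S\subset H$ which acts by a scalar on each summand.

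The centralizer of $S$ preserves each block. So by (F3), $z$ is $\chi$-semistable provided that each block is semistable for the centralizer of $J$ in $GL(U_j)$.

Consider a generator of the kind supplied by Lemma \ref{force}. Its weight is a new integer labelling of the same bases, with two properties.
\begin{enumerate}
\item[(i)] Equal labels in one flag remain equal. (For the flag of $H$, this applies within each eigenspace of $J$.)
\item[(ii)] The equation \eqref{system} holds for each block.
\end{enumerate}
Moreover, a linear function which is nonzero at $\chi$ is nonzero at the weight of at least one such generator. By (i), we may use the same symbols for the old and the new labels. Note that two labels of a flag of $G$ differ by at most twice the degree.

\medskip
\nt{\bf CASE A: $J=1$.} All blocks are lines, and each carries a triple $(x,y,z)$. For diagonal pairs, these are its labels in the three flags. For the other two families, the ordinary flag has label $x$ on $U_j$ and $-y$ on $U_j^*$, and the flag of $H$ has label $z$ on $U_j$. In either case the block is semistable when $x+y+z=0$, and this is its equation \eqref{system}.

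Let $k=\lfloor r/3\rfloor$, and put $x_i=y_i=z_i=(-2)^i$. For each $0\le i<k$, take three lines, with triples
\[
(x_{i+1},y_i,z_i),\qquad(x_i,y_{i+1},z_i),\qquad(x_i,y_i,z_{i+1}).
\]
For any labelling satisfying (i) and (ii), put $t_i=x_i+y_i+z_i$. Then $x_i-x_{i+1}=t_i$, and likewise for $y$ and $z$, so that $t_{i+1}=-2t_i$. At $\chi$ we have $x_0-x_1=3$. Hence some generator has $t_0\neq0$, and so $|x_k-x_{k-1}|\ge2^{k-1}$. Therefore
\[
\beta(\cB)\ge2^{k-2}\ge\tfrac18\,2^{r/3}.
\]

\medskip
\nt{\bf CASE B: $J\ne1$.} Let $k=\lfloor s/4\rfloor$. The flag of $G$ has labels $x_*=0$ and $x_i=2^i$. The flag of $H$ has labels $y_i=-2^i$ in $V^+$ and $z_i=-2^i$ in $V^-$. For each $0\le i<k$, take three blocks:
\begin{itemize}
\item a line in $V^+$, with labels $x_i$ and $y_i$;
\item a line in $V^-$, with labels $x_i$ and $z_i$;
\item a plane spanned by $e^+\in V^+$ and $e^-\in V^-$. For $H$, these vectors have labels $y_i$ and $z_i$. For $G$, we use the basis $e^++e^-,\ e^-$, with labels $x_{i+1}$ and $x_*$.
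\end{itemize}
The definition of $s$ leaves room for these blocks. The lines are clearly semistable. For the plane, the filtration for $G$ is the line through $e^++e^-$. The $2^i$-th power of the product of the two coordinates of a vector spanning this line is a nonvanishing invariant section.

The equations \eqref{system} are $y_i=z_i=-x_i$ and $x_{i+1}+x_*+y_i+z_i=0$. They give
\[
x_{i+1}-x_*=2(x_i-x_*).
\]
Some generator has $x_0\ne x_*$, and so $|x_k-x_*|\ge2^k$. Therefore $\beta(\cB)\ge2^{k-1}\ge\frac18\,2^{s/4}$.

Here and in \S8, the stated bounds are trivial when $k=0$. This completes the proof of Theorem \ref{mainB}. \hfill$\square$

\medskip
We record two consequences for the reciprocity algebras of \cite{HTW1}. Here $M_{n,m}$ is the space of $n\times m$ matrices, $U_m$ is the maximal unipotent subgroup of $GL_m$, and degree means polynomial degree.

\begin{cor}\label{stable}
\begin{enumerate}
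\item[(a)] For $n\geq 3$, the $GL_n$ tensor product algebra $\cP(M_{n,2n})^{U_n\times U_n\times U_n}$ has $\frac18\,2^{n/3}\le\beta\le16\,n^6\,2^n$.
\item[(b)] In the stable range $n>2m$, the algebra $\cP(M_{n,m})^{U_{O_n}\times U_m}$ for branching from $GL_n$ to $O_n$ has $\beta\ge\frac18\,2^{m/6}$.
\end{enumerate}
\end{cor}

\nt{\bf Proof.} The algebra in (a) is a polynomial ring in two determinants over the algebra $\cB$ of $(SL_n\times SL_n,SL_n)$. On $\cB$, the polynomial degree lies between our degree and $n$ times our degree.

The algebra in (b) is the part of $\cB$, for $(SL_n,SO_n)$, on which $\la$ has at most $m$ rows. This condition defines a face of the dominant cone. Use Case A with $k=\lfloor m/6\rfloor$, but in the ordinary flag give $V_0$ a constant label smaller than all the others. This changes neither semistability nor the equations. Now $\chi$ lies in the face, and the argument applies to generators of the subalgebra. \hfill$\square$

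\section{Lower Bounds for Kostant--Rallis Algebras}

We use the method of \S7. Now there is one flag, and we must also specify $X$ on each block. We put $X=0$ on $V_0$. On $U_j^*$ we let $X$ be plus or minus the transpose of $X|_{U_j}$, with the sign chosen so that $X\in\fp$.

Each block will be a space $U=\C^5$ on which $X$ is a single nilpotent Jordan block. Its labels will be $(-4x,x,x,x,x)$ for some integer $x\ne0$. If $x<0$, the filtration is a line $\C v$, and we choose $v$ to be a cyclic vector for $X$. Then
\[
(v\wedge Xv\wedge X^2v\wedge X^3v\wedge X^4v)^{|x|}
\]
is a nonvanishing invariant section of the required weight. If $x>0$, the filtration is a hyperplane. We choose it to be the kernel of a cyclic covector, and use the dual invariant. So in both cases the block is semistable.

\medskip
\nt{\bf CASE A: $J=1$.} Let $k=\lfloor r/5\rfloor$ and $x_i=(-4)^i$. For each $0\le i<k$, take one block with labels
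\[
(x_{i+1},x_i,x_i,x_i,x_i).
\]
The equations \eqref{system} are $x_{i+1}=-4x_i$. Some generator has $x_0\ne0$, and so $|x_k|\ge4^k$. By \eqref{hd},
\[
\beta(\cK)\ge\tfrac12\,4^k\ge\tfrac18\,4^{r/5}.
\]

\medskip
\nt{\bf CASE B: $J\neq1$.} Let $J$ act on a Jordan basis of $U$ by $\pm\mathrm{diag}(1,-1,1,-1,1)$. Then $J$ anticommutes with $X$. The cyclic vector or covector can be taken in the three-dimensional eigenspace of $J$.

Let $k=\lfloor s/10\rfloor$, and use labels $y_i=(-4)^i$ in $V^+$ and $z_i=(-4)^i$ in $V^-$. For each $0\le i<k$, take one block of each sign, with labels
\[
(y_{i+1},y_i,y_i;\,z_i,z_i)\qquad\text{and}\qquad(y_i,y_i;\,z_{i+1},z_i,z_i).
\]
The equations \eqref{system} are $y_{i+1}=z_{i+1}=-2(y_i+z_i)$. Some generator has $y_0+z_0\neq0$, and so $|y_k|\ge2\cdot4^{k-1}$. By \eqref{hd},
\[
\beta(\cK)\ge4^{k-1}\ge\tfrac1{16}\,2^{s/5}.
\]
This completes the proof of Theorem \ref{mainK}. \hfill$\square$

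\section*{Appendix: A Proof of Proposition \ref{koszul}}

Let $d=\dim R$, and let $\mathfrak m$ be the ideal of the vertex. Since $R$ has rational singularities, it is Cohen--Macaulay, and its only nonzero local cohomology module $H^d_{\mathfrak m}(R)$ lies in negative degrees \cite{Fl,Wa}.

Let $f_1,\dots,f_l$ be a graded basis of $R_1\oplus\dots\oplus R_\gamma$, and let $K_\bullet$ be their Koszul complex. By hypothesis its homology has finite length. Comparing the two spectral sequences for the local cohomology of $K_\bullet$, we obtain a graded isomorphism
\[
R/(f_1,\dots,f_l)=H_0(K_\bullet)\simeq H_d\bigl(K_\bullet\otimes H^d_{\mathfrak m}(R)\bigr).
\]
The right side is a subquotient of $K_d\otimes H^d_{\mathfrak m}(R)$, and $K_d$ is free with generators of degree at most $d\gamma$. So the left side vanishes in degrees $\ge d\gamma$. Hence every element of degree greater than $d\gamma$ lies in $\mathfrak m^2$, and $\beta(R)\le d\gamma$. \hfill$\square$

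\end{document}
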